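\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\title{\bf An exact robust stability criterion for nonlinear quantum systems,
with application to optical cavities containing saturated Kerr media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a necessary and sufficient condition for the robust mean
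square stability of a linear quantum system whose Hamiltonian is perturbed by
an unknown term with bounded second derivatives. The quantum system is stable
exactly when all of its classical large amplitude limits are globally
attractive, and the decay rate and overshoot carry over with arbitrarily small
loss. For sector bounded perturbations, the quantum problem is therefore
equivalent to classical absolute stability. A multichannel Popov and
Zames--Falb test follows, which corrects and extends the existing nonlinear
quantum Popov criterion. The results are used to find the exact robust
stability region of a pumped and detuned cavity containing a saturated Kerr
medium. An example shows that the equivalence can fail without saturation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many devices in quantum optics are modelled as a linear quantum system together
with a non-quadratic Hamiltonian which is only partly known. The basic
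stability question is whether the mean photon number decays exponentially to a
bounded level for every allowed perturbation. Petersen, Ugrinovskii and James
\cite{PUJ} gave a small gain condition for this property, and several channels
were treated in \cite{POPA}. A Popov condition for quadratic perturbations
appears in \cite{JPU}, and was developed for guaranteed cost control in
\cite{XPD}. Petersen \cite{PET} proposed a Popov criterion for a non-quadratic
function of one scalar operator and its adjoint, and applied it to a saturated
Kerr cavity. Perturbations in Weyl quantization form were studied in
\cite{SVP}. These papers give sufficient conditions, each obtained from a
Lyapunov operator of a prescribed form. We know of no earlier exact condition
for such nonlinear uncertainty classes.

In this paper we keep the bounds on second derivatives assumed in \cite{PET}
and drop its other structural restrictions on the perturbation. There may be
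any number of channels, no sector or sign condition is imposed, and the nominal
system may be unstable. Our main result, Theorem \ref{T1}, states that robust
mean square stability is equivalent to the global attractivity of a family of
ordinary differential equations. Thus every classical stability test for that
family is a quantum stability test, and no valid quantum test can certify more
than Theorem \ref{T1} does. In particular, the multipliers of O'Shea, Zames and
Falb \cite{OSH,ZF} become available. Their usual derivation compares the values
of a signal at different times, so it does not apply directly to Heisenberg
operators, which need not commute. We also show that the scalar frequency
condition printed in \cite{PET} does not imply stability, and we give a valid
matrix condition. The conclusion of \cite{PET} about the unpumped cavity
remains correct.

Deciding stability from a large amplitude limit is an idea from the fluid limit
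method for queueing networks \cite{DAI}. To use it here, we need an estimate of
Egorov type which holds for all states, including superpositions of widely
separated amplitudes. The closest result is that of Cotler and Hern\'andez
\cite{CH}, who compare Husimi functions with the classical flow for arbitrary
states of closed systems with smooth Hamiltonians; see also \cite{GP}.
Semiclassical estimates for open systems are given in \cite{HRR,GHZ}. The error
bounds in these works grow with time. Lemma \ref{L5} below concerns only the
energy, but it allows dissipation and requires only two bounded commutators. A
compactness argument then turns it into a statement about all times.

Section \ref{sec:systems} defines the systems and then states and proves the
stability theorems. Section \ref{sec:example} applies them to optical cavities
and examines the role of saturation. Section \ref{sec:conclusions} concludes.

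\section{Exact Robust Stability Conditions for Nonlinear Quantum Systems}
\label{sec:systems}

We consider $n$ modes on $L^2(\R^n)$, with annihilation operators
$a_j=(q_j+ip_j)/\sqrt2$. Let $x=(q_1,\dots,q_n,p_1,\dots,p_n)^T$, so that
\[
[x_j,x_l]=i\Theta_{jl},\qquad
\Theta=\begin{bmatrix}0&I\\-I&0\end{bmatrix},\qquad
\Lambda:=x^Tx=\sum_j(a_j^*a_j+a_ja_j^*).
\]
The system has parameters
\begin{equation}\label{SLH}
S=I,\qquad L=Nx,\qquad H=\tfrac12x^TRx+f,
\end{equation}
where $N$ is a known complex matrix, $R$ is a known real symmetric matrix and
$f$ is the unknown perturbation Hamiltonian. The nominal drift matrix is
\[
A=\Theta\bigl(R+\im(N^\dagger N)\bigr).
\]

By a \emph{form} we mean a continuous sesquilinear form on the Schwartz space
$\cS$. Its derivatives are the forms $\partial_jX=i[(\Theta x)_j,X]$. Thus
$\partial_jx_l=\delta_{jl}$ and $[x,X]=i\Theta\nabla X$. For $\xi\in\R^{2n}$,
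let $D_\xi=\exp(-i\xi^T\Theta x)$ be the displacement operator, and let
$|\xi\rangle=D_\xi|0\rangle$ be the coherent state with mean $\xi$. We write
\[
X_\xi=D_\xi^*XD_\xi,\qquad X^\flat(\xi)=\langle\xi|X|\xi\rangle.
\]
Then $\partial X_\xi/\partial\xi_j=(\partial_jX)_\xi$, and hence
$(\partial_jX)^\flat=\partial_j(X^\flat)$.

\begin{definition}\label{D1}
A nonempty set $\cW$ of Hermitian forms is \emph{admissible} if the operator
norms $\|\partial_j\partial_lf\|$ and the numbers $|\nabla f^\flat(0)|$ are
bounded uniformly over $f\in\cW$ and all $j,l$.
\end{definition}

For such perturbations, the state $\rho_t$ of the system is well defined by
Lemma \ref{L4} below. Put $\cE(t)=\tr(\rho_t\Lambda)$. We use the stability
notion of \cite{PUJ,PET}.

\begin{definition}\label{D2}
The system (\ref{SLH}) is \emph{robustly mean square stable} over $\cW$ if
there are $c_1,c_2>0$ and $c_3\ge0$ such that
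\begin{equation}\label{ms}
\cE(t)\le c_1e^{-c_2t}\cE(0)+c_3
\end{equation}
for all $t\ge0$, all $f\in\cW$ and all initial states with $\cE(0)<\infty$.
\end{definition}

Each $f$ defines a mean field equation
\begin{equation}\label{mf}
\dot\xi=b_f(\xi):=A\xi+\Theta\nabla f^\flat(\xi),
\end{equation}
whose flow is denoted $\Phi^f_t$. Let
$h_{f,r}(\xi)=r^{-2}\bigl(f^\flat(r\xi)-f^\flat(0)\bigr)$. The \emph{limit set}
$\cW_\infty$ consists of all locally uniform limits of sequences $h_{f_j,r_j}$
with $f_j\in\cW$ and $r_j\to\infty$. The \emph{limit systems} are
\begin{equation}\label{lim}
\dot\xi=A\xi+\Theta\nabla h(\xi),\qquad h\in\cW_\infty.
\end{equation}
Our main result is the following.

\begin{theorem}\label{T1}
For an admissible set $\cW$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] The system (\ref{SLH}) is robustly mean square stable over $\cW$.
\item[(ii)] There are $c_1,c_2>0$ and $c_3\ge0$ such that
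$|\Phi_t^f(\xi)|^2\le c_1e^{-c_2t}|\xi|^2+c_3$ for all $f\in\cW$, $\xi$ and
$t\ge0$.
\item[(iii)] Every solution of every limit system tends to zero.
\item[(iv)] There are $c_1,c_2>0$ such that every solution of every limit
system satisfies $|\xi(t)|^2\le c_1e^{-c_2t}|\xi(0)|^2$ for $t\ge0$.
\end{enumerate}
If (i) or (ii) holds with constants $c_1,c_2$, then (iv) holds with the same
constants. If (iv) holds with $c_1,c_2$, then (i) and (ii) hold with any
$c_1'>c_1$, any $c_2'\in(0,c_2)$ and a suitable $c_3$.
\end{theorem}

We next specialize to sector bounded perturbations. Fix
$E\in\R^{m\times2n}$, $k>0$, $K>0$ and $\delta\ge0$. Let $\cW^{\rm sec}$ be the
admissible set of all Hermitian forms $f$ such that
$\|\partial_j\partial_lf\|\le K$ and, for every $\xi$, there is $w\in\R^m$ with
\begin{equation}\label{sector}
\nabla f^\flat(\xi)=E^Tw,\qquad
\bigl|w-\tfrac k2E\xi\bigr|^2\le\tfrac{k^2}4|E\xi|^2+\delta.
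\end{equation}
Observation \ref{O1} shows that this includes the Popov class of \cite{PET}.
The corresponding classical set $\cC$ consists of the functions
$h(\xi)=u(E\xi)$ such that $u(0)=0$, $\nabla u$ is Lipschitz,
$|\partial_j\partial_lh|\le K$ almost everywhere, and
\begin{equation}\label{csector}
|\nabla u(y)|^2\le k\,y^T\nabla u(y)\qquad\forall y\in\R^m.
\end{equation}

\begin{theorem}\label{T2}
We have $\cW^{\rm sec}_\infty\subset\cC$, with equality if
$\delta\ge k^2\tr(EE^T)/4$. For such $\delta$, the system (\ref{SLH}) is
robustly mean square stable over $\cW^{\rm sec}$ if and only if all solutions
of the Lur'e system $\dot\xi=A\xi+\Theta E^T\nabla u(E\xi)$ tend to zero for
every $u(E\,\cdot)\in\cC$. The ``if'' part holds for every $\delta\ge0$.
\end{theorem}

To state a frequency domain test, define
\[
G(s)=-E(sI-A)^{-1}\Theta E^T,\qquad \He M=\tfrac12(M+M^\dagger),\qquad
\hat\zeta(\omega)=\int_\R\zeta(t)e^{-i\omega t}dt.
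\]

\begin{theorem}\label{T3}
Let $A$ be Hurwitz and let $\cW$ be admissible with $\cW_\infty\subset\cC$.
Suppose there are $\theta\in\R$, $\varepsilon>0$ and a scalar function
$\zeta\ge0$ with $\int_\R\zeta\le1$ such that
\begin{equation}\label{FDI}
\He\Bigl[\bigl(1-\hat\zeta(\omega)\bigr)\bigl(G(i\omega)+k^{-1}I\bigr)
+i\theta\omega G(i\omega)\Bigr]\ge\varepsilon I\qquad\forall\omega\in\R.
\end{equation}
If $\zeta\ne0$, suppose also that each $h\in\cW_\infty$ equals $u(E\,\cdot)$
with $u$ convex, $\nabla u(0)=0$ and $\nabla u$ Lipschitz with constant $k$.
Then the system (\ref{SLH}) is robustly mean square stable over $\cW$.
\end{theorem}

The case $\zeta=0$ is a matrix Popov criterion in which $\theta$ may have
either sign.

The proofs use five lemmas and some standard facts about coherent states; see,
e.g., \cite{FOL,SHU}. Let $\sigma(\xi)=(1+|\xi|^2)^{1/2}$, and let $\mu$ be the
standard Gaussian measure on $\R^{2n}$. The map
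$(W\psi)(\xi)=(2\pi)^{-n/2}\langle\xi|\psi\rangle$ is an isometry into
$L^2(\R^{2n})$, and $|\langle\xi|\eta\rangle|=e^{-|\xi-\eta|^2/4}$. For
integers $d\ge0$, the norm $\|\psi\|_d=\|\Lambda^{d/2}\psi\|$ is equivalent to
$\sum_{|\alpha|\le d}\|x^\alpha\psi\|$ and to $\|\sigma^dW\psi\|$. Also,
$|W\psi|\le C_d\sigma^{-d}\|\psi\|_d$ pointwise. The anti-Wick quantization
$\Op(v)=W^*vW$ satisfies
\[
\|\Op(v)\|\le\|v\|_\infty,\quad \partial_j\Op(v)=\Op(\partial_jv),\quad
\Op(v)^\flat=v*\mu,\quad \Op(|\xi|^2)=\Lambda+n.
\]
A form $X$ is determined by $X^\flat$, and therefore
\begin{equation}\label{avg}
\Op(X^\flat)=\int X_\eta\,d\mu(\eta).
\end{equation}
The Husimi function $Q_t(\xi)=(2\pi)^{-n}\langle\xi|\rho_t|\xi\rangle$ is a
probability density with $\int|\xi|^2Q_t=\cE(t)+n$.

Adding a constant to $f$ has no effect, so we assume $f^\flat(0)=0$ in the
lemmas. Constants denoted by $C$, or implied by $O(\cdot)$, never depend on the
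state or on the particular $f\in\cW$.

\begin{lemma}\label{L1}
Let $\psi\in\cS$. The constant $C$ in this lemma depends only on $n$.

(a) If $|X^\flat(0)|$, $|Y^\flat(0)|$ and all $\|\partial_jX\|$,
$\|\partial_jY\|$ are at most $M$, then $\|X\psi\|\le CM\|\psi\|_1$ and
\[
\Bigl|\langle X\psi,Y\psi\rangle-\int\overline{X^\flat}\,Y^\flat|W\psi|^2\Bigr|
\le CM^2\|\psi\|\,\|\psi\|_1.
\]

(b) If $|X^\flat(0)|$, $|\nabla X^\flat(0)|$ and all
$\|\partial_j\partial_lX\|$ are at most $M$, then $\|X\psi\|\le CM\|\psi\|_2$.
\end{lemma}

\noindent{\em Proof:}
(a) We have $\|X_\eta-X\|\le CM|\eta|$, so (\ref{avg}) gives
$\|X-\Op(X^\flat)\|\le CM$. Next,
$W\Op(X^\flat)-X^\flat W=[WW^*,X^\flat]W$. Since $X^\flat$ is Lipschitz, the
integral kernel of this commutator is bounded by
$CM|\xi-\eta|e^{-|\xi-\eta|^2/4}$. Schur's test now gives
\[
\|WX\psi-X^\flat W\psi\|\le CM\|\psi\|.
\]
The same holds for $Y$. Both claims follow because $W$ is an isometry and
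$|X^\flat|,|Y^\flat|\le CM\sigma$.

(b) Taylor's formula gives $\|X_\eta-X-\eta^T\nabla X\|\le CM|\eta|^2$. As
$\mu$ has mean zero, (\ref{avg}) again gives $\|X-\Op(X^\flat)\|\le CM$. Now
use $|X^\flat|\le CM\sigma^2$. \hfill$\Box$

\begin{lemma}\label{L2}
Let $F,V$ be Hermitian forms all of whose derivatives of order at least two are
bounded. Then $F$, $V$ and their derivatives map $\cS$ into $\cS$, and
\[
Z(F,V)=i[F,V]-\tfrac12\sum_j
\bigl(\partial_jV\,(\Theta\nabla F)_j+(\Theta\nabla F)_j\,\partial_jV\bigr)
\]
is bounded. Its norm is bounded in terms of finitely many of the numbers
$\|\partial^\alpha F\|$, $\|\partial^\alpha V\|$ with $|\alpha|\ge2$.
\end{lemma}

\noindent{\em Proof:}
Commute a monomial in $x$ through $F$ or $\partial_jF$, and apply Lemma
\ref{L1} to the resulting terms. This gives
\begin{equation}\label{map}
\|F\psi\|_d+\|\partial_jF\,\psi\|_d\le C_d\|\psi\|_{d+2},
\end{equation}
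where $C_d$ depends only on $|F^\flat(0)|$, $|\nabla F^\flat(0)|$ and finitely
many $\|\partial^\alpha F\|$ with $|\alpha|\ge2$. The same argument applies to
$V$ and to higher derivatives, which proves the first claim.

The expression $Z$ is bilinear, and the identity $[x,X]=i\Theta\nabla X$ shows
that it vanishes when either argument is affine in $x$. Hence
$Z(F,V)_\xi=Z(F',V')$, where
\[
F'=F_\xi-F^\flat(\xi)-\nabla F^\flat(\xi)^Tx
\]
and $V'$ is defined in the same way. The functions $(F')^\flat$ and
$(V')^\flat$ vanish at the origin together with their gradients. So
(\ref{map}) holds for $F'$ and $V'$ uniformly in $\xi$, and the vectors
$Z(F,V)_\xi|0\rangle$ are bounded in each norm $\|\cdot\|_d$, uniformly in
$\xi$. Therefore
\[
|\langle\eta|Z(F,V)|\xi\rangle|=|\langle\eta-\xi|Z(F,V)_\xi|0\rangle|
\le C\sigma(\eta-\xi)^{-2n-1}.
\]
Schur's test shows that $WZ(F,V)W^*$ is bounded, and hence so is $Z(F,V)$.
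\hfill$\Box$

\medskip
Let $\Gamma=-iH-\frac12\sum_rL_r^*L_r$. The generator of the system, applied to
a Hermitian operator $V$, is the quadratic form
\[
\cG_V(\psi)=2\re\langle V\psi,\Gamma\psi\rangle
+\sum_r\langle L_r\psi,VL_r\psi\rangle.
\]
If $V$ preserves $\cS$ and $\psi\in\cS$, this can be written as
\begin{equation}\label{gen}
\cG_V(\psi)=2\re\langle V\psi,-iH\psi\rangle
+\sum_r\re\langle L_r\psi,[V,L_r]\psi\rangle.
\end{equation}

\begin{lemma}\label{L3}
Let $\cW$ be admissible, and fix $\varepsilon>0$ and constants $M_\alpha$.
There is a constant $C$ such that, for every $f\in\cW$, every $\psi\in\cS$ and
every smooth real function $v$ satisfying
\begin{equation}\label{symb}
|\partial^\alpha v|\le M_\alpha\sigma^{2-|\alpha|}\qquad\forall\alpha,
\end{equation}
we have
\[
\Bigl|\cG_{\Op(v)}(\psi)-\int b_f^T\nabla v\,|W\psi|^2\Bigr|
\le\varepsilon\|\psi\|_1^2+C\|\psi\|^2.
\]
\end{lemma}

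\noindent{\em Proof:}
Put $V=\Op(v)$. Its derivatives of order at least two are bounded, and so is
the function $\nabla V^\flat-\nabla v$. Since $[V,L]=-iN\Theta\nabla V$, Lemma
\ref{L1}(a) shows that the sum in (\ref{gen}) equals
\begin{equation}\label{diss}
\int\bigl(\Theta\im(N^\dagger N)\xi\bigr)^T\nabla v\,|W\psi|^2
+O(\|\psi\|\,\|\psi\|_1).
\end{equation}
Here we used
$\re(-i\xi^TN^\dagger N\Theta\nabla v)=\xi^T\im(N^\dagger N)\Theta\nabla v$ and
the antisymmetry of $\Theta$ and $\im(N^\dagger N)$.

Only the second derivatives of $H$ are known to be bounded, so we smooth $H$
before using Lemma \ref{L2}. For $0<\tau\le1$, let
\[
F=\int H_{\tau\eta}\,d\mu(\eta),\qquad B=H-F.
\]
Taylor's formula gives $\|B\|\le C\tau^2$ and $\|\partial_jB\|\le C\tau$. Hence
$\|B\psi\|_1\le C\tau\|\psi\|_1$, and
\[
2|\langle V\psi,B\psi\rangle|
=2\Bigl|\int v\,\overline{W\psi}\,WB\psi\Bigr|\le C\tau\|\psi\|_1^2.
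\]
Fix $\tau$ so that $C\tau\le\varepsilon/2$ in this inequality. Moving all but
two derivatives onto the Gaussian density shows that
$\|\partial^\alpha F\|\le C_\alpha\tau^{2-|\alpha|}$ for $|\alpha|\ge2$. Also,
$\nabla F^\flat-\nabla H^\flat$ is bounded. Lemmas \ref{L2} and \ref{L1}(a)
therefore give
\begin{align*}
2\re\langle V\psi,-iF\psi\rangle
&=\sum_j\re\langle\partial_jV\psi,(\Theta\nabla F)_j\psi\rangle+O(\|\psi\|^2)\\
&=\int(\Theta\nabla H^\flat)^T\nabla v\,|W\psi|^2+O(\|\psi\|\,\|\psi\|_1).
\end{align*}
Add (\ref{diss}) and note that $\nabla H^\flat=R\xi+\nabla f^\flat$. The lemma
follows from
$C\|\psi\|\,\|\psi\|_1\le\frac\varepsilon2\|\psi\|_1^2+C'\|\psi\|^2$.
\hfill$\Box$

\begin{lemma}\label{L4}
Let $f$ belong to an admissible set and let $\psi_0\in\cS$. The equation
\[
d\psi_t=\Gamma\psi_t\,dt+\sum_rL_r\psi_t\,dB_r(t),
\]
with independent real Wiener processes $B_r$, has a unique strong solution such
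that $\mathbb E\|\psi_t\|_2^2$ is locally bounded and $\mathbb E\|\psi_t\|^2$
is constant. The maps
$|\psi_0\rangle\langle\psi_0|\mapsto\mathbb E|\psi_t\rangle\langle\psi_t|$
extend to a positive, trace preserving contraction semigroup
$\rho_0\mapsto\rho_t$ on the trace class, which is the evolution of
(\ref{SLH}).
\end{lemma}

\noindent{\em Proof:}
By \cite[Section 2.1]{FM} for the stochastic equation, and \cite{MOR} for the
semigroup, these conclusions hold under three hypotheses:
\begin{enumerate}
\item $\Gamma$ and the $L_r$ are bounded from $D(\Lambda)$ to $L^2(\R^n)$;
\item $\cG_I=0$ on $D(\Lambda)$;
\item $\cG_{\Lambda^2}(\psi)\le C\|\psi\|_2^2$ on a core of $\Lambda^2$.
\end{enumerate}
The first follows from Lemma \ref{L1}(b), and the second from the definition of
$\Gamma$. For the third, take $\psi$ in the core $\cS$ and use (\ref{gen}). The
Hamiltonian term is $2\re\langle\Lambda\psi,-i[\Lambda,H]\psi\rangle$, where
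\[
[\Lambda,H]=\sum_j\bigl(2[x_j,H]x_j+[x_j,[x_j,H]]\bigr).
\]
This term is $O(\|\psi\|_2^2)$ by Lemma \ref{L1}(a). So are the remaining
terms, because $L_r^*[\Lambda^2,L_r]$ is a polynomial in $x$ of degree at most
four. \hfill$\Box$

\begin{lemma}\label{L5}
Let $\cW$ be admissible. For any $T,\varepsilon>0$ there is a constant $C$ such
that
\begin{equation}\label{egorov}
\Bigl|\cE(t)-\int|\Phi_t^f(\xi)|^2Q_0(\xi)\,d\xi\Bigr|\le\varepsilon\cE(0)+C
\end{equation}
for all $t\in[0,T]$, all $f\in\cW$ and all initial states with
$\cE(0)<\infty$.
\end{lemma}

\noindent{\em Proof:}
First let the initial state be a unit vector in $\cS$. Let $v(s,\xi)$ satisfy
(\ref{symb}) uniformly in $s\in[0,t]$, with $\partial_sv$ continuous and
$O(\sigma^2)$. We claim that for every $\tau>0$,
\begin{equation}\label{dynkin}
\Bigl|\int v(t,\cdot)Q_t-\int v(0,\cdot)Q_0
-\int_0^t\!\!\int(\partial_sv+b_f^T\nabla v)Q_s\,ds\Bigr|
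\le\int_0^t\bigl(\tau\cE(s)+C\bigr)ds,
\end{equation}
where $C$ depends on $\tau$ and the $M_\alpha$. If $v$ is supported in a fixed
compact set of $\xi$, then $\Op(v)$ is bounded and Lemma \ref{L3} extends by
continuity to $\psi\in D(\Lambda)$. In that case (\ref{dynkin}) follows from
It\^o's formula for $\langle\psi_s,\Op(v(s,\cdot))\psi_s\rangle$. In general,
replace $v$ by $\chi_0(\xi/r)v$, where $\chi_0$ is smooth, compactly supported
and equal to one near the origin. These functions satisfy bounds (\ref{symb})
uniformly in $r\ge1$. All integrands are $O(\sigma^2)$ and $\cE$ is locally
bounded, so we may let $r\to\infty$ by dominated convergence.

Taking $v=|\xi|^2$, and using $\cE\ge n$ and Gronwall's inequality, we obtain
\begin{equation}\label{growth}
\cE(s)\le C_T\,\cE(0),\qquad0\le s\le T.
\end{equation}

Now fix $t\le T$ and put $U(s,\xi)=|\Phi^f_{t-s}(\xi)|^2$. The fields $b_f$ are
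uniformly Lipschitz and $b_f(0)$ is uniformly bounded. Hence $U$ is locally
Lipschitz, $\partial_sU$ is continuous, and
$|U|+|\partial_sU|\le C_T\sigma^2$. Since $U$ is constant along solutions, for
each $s$ and almost every $\xi$ we have
\[
|\nabla U|\le C_T\sigma,\qquad\partial_sU+b_f^T\nabla U=0.
\]
We smooth $U$ on a scale proportional to the amplitude. Let $\chi$ be a smooth
probability density supported in the unit ball, let $0<\tau\le\frac12$, and set
\[
v(s,\xi)=\int U(s,\xi')\chi(\eta)\,d\eta,\qquad\xi'=\xi+\tau\sigma(\xi)\eta.
\]
Here $\frac12\le\sigma(\xi')/\sigma(\xi)\le\frac32$,
$\partial\xi'/\partial\xi=I+O(\tau)$ and
$|b_f(\xi')-b_f(\xi)|\le C\tau\sigma(\xi)$. It follows that
\begin{equation}\label{smooth}
|v-U|+|\partial_sv+b_f^T\nabla v|\le C_T\,\tau\sigma^2,
\end{equation}
with $C_T$ independent of $\tau$. If $\xi'$ is taken as the integration
variable, all $\xi$-derivatives fall on the kernel
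$(\tau\sigma(\xi))^{-2n}\chi\bigl((\xi'-\xi)/(\tau\sigma(\xi))\bigr)$, and each
gains a factor $\sigma(\xi)^{-1}$. Thus $v$ satisfies (\ref{symb}) with
constants depending on $\tau$ and $T$, but not on $s$, $t$ or $f$. Combining
(\ref{dynkin}), (\ref{growth}) and (\ref{smooth}) gives
\[
\Bigl|\cE(t)+n-\int|\Phi^f_t|^2Q_0\Bigr|\le C_T\,\tau\,\cE(0)+C_{T,\tau}.
\]
A small choice of $\tau$ yields (\ref{egorov}).

Finally, regard $\cE(t)$ as a nonnegative quadratic form in the initial vector.
It is lower semicontinuous, being an increasing limit of bounded forms. By
(\ref{growth}) it is at most $C_T\|\psi_0\|_1^2$ on $\cS$, so it is finite and
continuous on $D(\Lambda^{1/2})$. Hence (\ref{egorov}) extends to all pure
states of finite energy, and then to mixed states by linearity. \hfill$\Box$

\medskip\noindent{\em Proof of Theorem \ref{T1}.}
The gradients $\nabla h_{f,r}$ are uniformly Lipschitz, and
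$|\nabla h_{f,r}(0)|\le C/r$. By the Arzel\`a--Ascoli theorem, every sequence
$h_{f_j,r_j}$ with $r_j\to\infty$ has a subsequence which converges locally
uniformly together with its gradients. A diagonal argument shows that
$\cW_\infty$ is compact in this topology. Its members have uniformly Lipschitz
gradients which vanish at the origin. Moreover, $\cW_\infty$ is invariant under
$h\mapsto r^{-2}h(r\,\cdot)$ for each $r>0$. Let $\Psi^h_t$ be the flow of
(\ref{lim}). If $h_{f_j,r_j}\to h$ and $\xi_j\to\xi$, Gronwall's inequality
gives
\begin{equation}\label{conv}
r_j^{-1}\Phi_t^{f_j}(r_j\xi_j)\to\Psi_t^h(\xi)
\end{equation}
uniformly on bounded time intervals.

\emph{(i) or (ii) implies (iv).} For (ii), this is immediate from (\ref{conv}).
Assume (i), let $h=\lim h_{f_j,r_j}$, and start the system with perturbation
$f_j$ in the state $|r_j\xi\rangle$. Then $\cE(0)=r_j^2|\xi|^2+n$, and $Q_0$ is
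the density of $\mu$ translated by $r_j\xi$. By (\ref{ms}) and (\ref{egorov}),
\[
\int|\Phi_t^{f_j}(r_j\xi+\eta)|^2d\mu(\eta)
\le(c_1e^{-c_2t}+\varepsilon)(r_j^2|\xi|^2+n)+c_3+C.
\]
Divide by $r_j^2$, apply (\ref{conv}) and Fatou's lemma, and then let
$\varepsilon\to0$. This gives (iv) with the same $c_1,c_2$.

\emph{(iii) and (iv) are equivalent.} Clearly (iv) implies (iii). Assume (iii).
For each $h\in\cW_\infty$ and each unit vector $\xi$, there is $t\ge1$ with
$|\Psi^h_t(\xi)|<\frac12$. This inequality persists in a neighbourhood of
$(h,\xi)$. By compactness, $t$ can always be chosen in a fixed interval
$[1,T]$. By scale invariance, every solution of every limit system therefore
satisfies $|\xi(t)|\le\frac12|\xi(0)|$ for some $t\in[1,T]$. Iterating, and
using $|\xi(t+s)|\le e^{Cs}|\xi(t)|$ between the selected times, we obtain
(iv).

\emph{(iv) implies (i) and (ii).} For any $T,\varepsilon>0$ there is a constant
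$C$ such that
\begin{equation}\label{step1}
|\Phi_t^f(\xi)|^2\le(c_1e^{-c_2t}+\varepsilon)|\xi|^2+C
\end{equation}
for all $t\in[0,T]$, $f\in\cW$ and $\xi$. Otherwise there are $t_j,f_j,\xi_j$
violating (\ref{step1}) with $C=j$. Then $r_j=|\xi_j|\to\infty$, and
(\ref{conv}), applied to a subsequence of $\xi_j/r_j$, contradicts (iv).
Integrating (\ref{step1}) against $Q_0$ and using Lemma \ref{L5}, we get
\begin{equation}\label{step2}
\cE(t)\le(c_1e^{-c_2t}+2\varepsilon)\cE(0)+C',\qquad0\le t\le T.
\end{equation}
Given $c_1'>c_1$ and $0<c_2'<c_2$, choose $T$ with $c_1e^{-c_2T}<e^{-c_2'T}$.
Then choose $\varepsilon$ so that the coefficient in (\ref{step2}) is at most
$c_1'e^{-c_2't}$ on $[0,T]$ and at most $e^{-c_2'T}$ at $t=T$. Inequality
(\ref{step2}) holds for every initial state of finite energy, so the semigroup
property allows us to apply it on successive intervals of length $T$. This
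gives
\[
\cE(t)\le c_1'e^{-c_2't}\cE(0)+C'+\frac{c_1'C'}{1-e^{-c_2'T}}
\qquad\forall t\ge0,
\]
which is (i). The same iteration applied to (\ref{step1}) gives (ii).
\hfill$\Box$

\medskip\noindent{\em Proof of Theorem \ref{T2}.}
Let $h\in\cW^{\rm sec}_\infty$. The bound $K$ on second derivatives passes to
the limit. Rescaling (\ref{sector}) shows that for each $\xi$ there is $w$ with
$\nabla h(\xi)=E^Tw$ and $|w|^2\le kw^TE\xi$. Thus $h$ is constant along
$\ker E$, and $h=u(E\,\cdot)$ with $u(y)=h(E^+y)$, where $E^+$ is the
pseudoinverse. Let $\Pi=EE^+$ be the orthogonal projection onto the range of
$E$, and take the vector $w$ belonging to $\xi=E^+y$. Then $\nabla u(y)=\Pi w$
and
\[
|\Pi w|^2\le|w|^2\le ky^T\Pi w.
\]
Hence $h\in\cC$.

Conversely, let $h=u(E\,\cdot)\in\cC$ and $f=\Op(h)$. Then
$\|\partial_j\partial_lf\|\le K$, and $\nabla f^\flat(\xi)=E^Tw$ with
$w=\int\nabla u(E(\xi+\eta))\,d\mu(\eta)$. Condition (\ref{csector}) says that
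$|\nabla u(y)-\frac k2y|\le\frac k2|y|$. By Jensen's inequality,
\[
\bigl|w-\tfrac k2E\xi\bigr|^2\le\tfrac{k^2}4\int|E(\xi+\eta)|^2d\mu(\eta)
=\tfrac{k^2}4\bigl(|E\xi|^2+\tr(EE^T)\bigr).
\]
So $f\in\cW^{\rm sec}$ for the stated values of $\delta$. Since $\cC$ is scale
invariant, $f_r=\Op(r^2h(\cdot/r))$ also belongs to $\cW^{\rm sec}$. Finally,
$r^{-2}f_r^\flat(r\xi)=\int h(\xi+\eta/r)\,d\mu(\eta)\to h(\xi)$ locally
uniformly. Thus $h\in\cW^{\rm sec}_\infty$. The stability statements now follow
from Theorem \ref{T1}. \hfill$\Box$

\medskip\noindent{\em Proof of Theorem \ref{T3}.}
It suffices to verify (iii) of Theorem \ref{T1}. The argument is classical: it
combines the multipliers of \cite{OSH,ZF,SK} with the homotopy method of
\cite{MR}. We include it to cover the precise hypotheses used here.

Fix $h=u(E\,\cdot)\in\cW_\infty$. For $\tau\in[0,1]$, the function $\tau u$
satisfies the same assumptions as $u$. Consider a solution
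$\xi\in L^2(0,\infty)$ of
\[
\dot\xi=A\xi+\Theta E^Tw,\qquad w=\tau\nabla u(y),\qquad y=E\xi.
\]
Since also $\dot\xi\in L^2$, we have $\xi(t)\to0$. Therefore
\begin{equation}\label{iqc1}
\int_0^\infty w^T\dot y\,dt=-\tau u(y(0))=O(|\xi(0)|^2).
\end{equation}
Extend $y$ and $w$ by zero to $t<0$, and put $e=y-w/k$. By (\ref{csector}),
$w^Te\ge0$. In the convex case we also have the standard inequality
\[
\tau u(y(t'))\ge\tau u(y(t))+w(t)^T(y(t')-y(t))+\frac{|w(t')-w(t)|^2}{2k}.
\]
In terms of the integrable function $g=\tau u(y)-|w|^2/(2k)$, it reads
$g(t')-g(t)\ge w(t)^T(e(t')-e(t))$. Put $t'=t-s$ and integrate over $t$ to get
$\int w(t)^T(e(t)-e(t-s))\,dt\ge0$ for every $s$. In either case,
\begin{equation}\label{iqc2}
\int w^T(e-\zeta*e)\,dt\ge0.
\end{equation}
Up to terms of $L^2$ norm $O(|\xi(0)|)$, the Fourier transforms of $y$ and
$\dot y\,1_{t>0}$ are $-G(i\omega)\hat w$ and $-i\omega G(i\omega)\hat w$. So
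Parseval's identity, (\ref{FDI}), (\ref{iqc1}) and (\ref{iqc2}) give
\[
\varepsilon\|w\|_{L^2}^2\le C\bigl(|\xi(0)|\,\|w\|_{L^2}+|\xi(0)|^2\bigr).
\]
As $A$ is Hurwitz, it follows that $\|\xi\|_{L^2}\le C_0|\xi(0)|$ with $C_0$
independent of $\tau$.

Suppose all solutions are in $L^2$ when $\tau=\tau_0$. Then each satisfies
$|\xi(t)|\le\frac14|\xi(0)|$ for some $t\in[1,1+16C_0^2]$. By Gronwall's
inequality, the same holds with $\frac12$ in place of $\frac14$ whenever
$|\tau-\tau_0|\le\tau_*$, where $\tau_*>0$ does not depend on $\tau_0$. For
these $\tau$, all solutions decay exponentially. Starting from $\tau=0$, we
reach $\tau=1$ in finitely many steps. \hfill$\Box$

\begin{observation}\label{O1}\rm
In \cite{PET}, $f$ is a function of an operator $z$ and its adjoint. We can
write $z=(y_1+iy_2)/\sqrt2$ with $y=Ex$ and $m=2$. The formal derivatives used
there satisfy $\partial_jf=(\partial_jz)f_z+(\partial_jz^*)f_z^*$. Hence the
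bounds on $f_{zz}$ and $f_{zz^*}$ in the Popov class $\cW_2$ of \cite{PET}
bound every $\partial_j\partial_lf$. The sector condition of that class is
\[
(f_z-z^*/\gamma)^*(f_z-z^*/\gamma)\le zz^*/\gamma^2+\delta_1.
\]
Take expectations in $|\xi\rangle$, and use $|X^\flat|^2\le(X^*X)^\flat$. This
gives (\ref{sector}) with $w_1-iw_2=\sqrt2f_z^\flat$, $k=2/\gamma$ and a
suitable $\delta$. So $\cW_2\subset\cW^{\rm sec}$, and the further condition
$0\le f\le\beta zz^*$ of \cite{PET} is not needed. Theorem \ref{T1} also gives
an exact condition for $\cW_2$ itself.
\end{observation}

\begin{observation}\label{O2}\rm
The matrix condition (\ref{FDI}) cannot be replaced by the scalar condition of
\cite[Theorem 2]{PET}. Take $n=1$, $z=a$, $L=\sqrt2\,a$, the nominal
Hamiltonian $\frac\lambda2(a^2+a^{*2})$, and $\lambda=\gamma=\frac1{10}$. The
nominal poles are $-1\pm\lambda$, and the scalar transfer function defined in
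\cite{PET} is
\[
G_0(s)=\frac{2i(s+1)}{(s+1)^2-\lambda^2},\qquad
(1+s)G_0(s)=2i+\frac{2i\lambda^2}{(s+1)^2-\lambda^2}.
\]
Thus
$|2\re[(1+i\omega)G_0(i\omega)]|\le4\lambda^2/(1-\lambda^2)=4/99<\gamma$, and
the condition of \cite{PET} holds with $\theta=1$. Now let
\[
f=10q^2=5(z^2+2zz^*+z^{*2}-1).
\]
Then $f_z-z^*/\gamma=10z$, $f_{zz}=f_{zz^*}=10$ and $0\le f\le20zz^*$. Since
$z^*z\le zz^*$, we have $f\in\cW_2$, with $\delta_1=0$. However, the mean
quadratures obey $\dot{\bar q}=-\bar q-\lambda\bar p$ and
$\dot{\bar p}=-\bar p-(\lambda+20)\bar q$. This system has the positive
eigenvalue $\sqrt{2.01}-1$. The proof in \cite{PET} requires the solution of a
linear matrix inequality to have a prescribed block symmetry, which the
positive real lemma does not guarantee.
\end{observation}

\section{Analysis of optical cavities containing nonlinear media}
\label{sec:example}

We first consider the cavity of \cite{PET}, with a detuning $\Delta\in\R$ and a
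parametric pump $\lambda\ge0$ added:
\begin{equation}\label{cavity}
H=\Delta a^*a+\tfrac\lambda2(a^2+a^{*2})+f,\qquad L=\sqrt\kappa\,a,\qquad
\kappa>0.
\end{equation}
Here $R={\rm diag}(\Delta+\lambda,\Delta-\lambda)$ and
$A=\Theta R-\frac\kappa2I$. As in \cite{PET}, the saturated medium is described
by sector and smoothness bounds. We take $f\in\cW^{\rm sec}$ with $E=I$,
$K\ge k$ and any $\delta\ge0$.

\begin{proposition}\label{P1}
The cavity (\ref{cavity}) is robustly mean square stable if and only if
\begin{equation}\label{region}
\lambda+\frac k2<\varrho:=\sqrt{\Bigl(\Delta+\frac k2\Bigr)^2+\frac{\kappa^2}4}.
\end{equation}
\end{proposition}

\noindent{\em Proof:}
The perturbation $f=kq^2/2$ belongs to $\cW^{\rm sec}$. Its limit system is
linear, with determinant
\[
\kappa^2/4+(\Delta+\lambda+k)(\Delta-\lambda)=\varrho^2-(\lambda+k/2)^2.
\]
So (\ref{region}) is necessary.

Conversely, assume (\ref{region}). Since
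$\varrho\le(\Delta^2+\kappa^2/4)^{1/2}+k/2$, we have $\det A>0$, and $A$ is
Hurwitz. Also, $G(i\omega)=P^{-1}$ with $P=R+(i\omega+\kappa/2)\Theta$. Take
$\zeta=0$, and multiply the left side of (\ref{FDI}) by $kP^\dagger$ on the
left and by $P$ on the right. Using $R\Theta+\Theta R=2\Delta\Theta$, we obtain
\[
R^2+kR+\tfrac\kappa2(R\Theta-\Theta R)+\bigl(\tfrac{\kappa^2}4+\omega^2\bigr)I
+i\omega\bigl(k+2\Delta-\tfrac{k\kappa\theta}2\bigr)\Theta.
\]
The choice $\theta=2(k+2\Delta)/(k\kappa)$ removes the last term and leaves
\[
\Bigl(\varrho^2+\lambda^2-\frac{k^2}4+\omega^2\Bigr)I
+\lambda\begin{bmatrix}2\Delta+k&\kappa\\\kappa&-2\Delta-k\end{bmatrix}.
\]
The least eigenvalue of this matrix is
$(\varrho-\lambda)^2-k^2/4+\omega^2$, which is at least $c(1+\omega^2)$ for
some $c>0$. As $\|P\|^2\le C(1+\omega^2)$, condition (\ref{FDI}) holds, and
Theorems \ref{T2} and \ref{T3} apply. \hfill$\Box$

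\medskip
When $\Delta=\lambda=0$, condition (\ref{region}) holds for all $k,\kappa>0$,
which confirms the conclusion of \cite{PET} for the unpumped cavity. When
$\Delta<-k/2$, the proof uses a negative value of $\theta$.

A known saturation law can be treated directly. Let $\hat n=a^*a$, and consider
a Kerr coefficient $\chi\in\R$ and a saturation photon number $s>0$, with
\[
f=\chi\frac{\hat n(\hat n-1)}{1+\hat n/s}
=\chi s(\hat n-s-1)+\frac{\chi s^2(s+1)}{\hat n+s}.
\]
The last term is bounded, as are its products with two factors $x_j$ in any
order. So $\{f\}$ is admissible, and its only limit is $\chi s|\xi|^2/2$. By
Theorem \ref{T1}, the cavity is mean square stable if and only if
$\lambda^2<(\Delta+\chi s)^2+\kappa^2/4$. This covers pumps for which the
nominal cavity is unstable.

Our second example shows that Theorem \ref{T3} can improve on the Popov test by
an unbounded factor. Consider two modes with
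\[
H=\tfrac12p_1^2+q_1p_2-q_2p_1+u(q_1),\qquad L=\sqrt2\,a_1,
\]
where $u$ ranges over the $C^2$ functions with $u'(0)=0$ and $0\le u''\le k$.

\begin{proposition}\label{P2}
This system is robustly mean square stable for every $k>0$. If $k\ge8$, the
Popov condition, namely (\ref{FDI}) with $\zeta=0$, fails for every
$\theta\in\R$.
\end{proposition}

\noindent{\em Proof:}
The perturbations form an admissible set. Each $f^\flat$ is a Gaussian average
of $u$, so the limits are convex functions of $q_1$ whose derivatives are
$k$-Lipschitz and vanish at zero. The limit systems have the form
\[
\dot q_1=-q_1-q_2+p_1,\quad\dot q_2=q_1,\quad
\dot p_1=-p_1-p_2-w,\quad\dot p_2=p_1,
\]
with $y=q_1$. Hence $A$ is Hurwitz and $G(s)=s^2/(s^2+s+1)^2$. This transfer
function and the type of multiplier used below are due to O'Shea \cite{OSH}.

With $\nu=\omega-1/\omega$, we have $G(i\omega)=(1+i\nu)^{-2}$ and
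\[
\re[(1+i\theta\omega)G(i\omega)]=\frac{1-\nu^2+2\theta\omega\nu}{(1+\nu^2)^2}.
\]
Choose $\omega>0$ with $\nu^2=3$ and $\theta\nu\le0$. The right side is then at
most $-1/8$, which proves the second claim.

For the first claim, take $0<c<1$, $\theta=c/2$ and $\zeta(t)=ce^t1_{t<0}$.
Then $\hat\zeta(\omega)=c/(1-i\omega)$. We have
\[
1-\frac1{1-i\omega}+\frac{i\omega}2=\frac{\omega^2(2+i\nu)}{2(1+\omega^2)},
\qquad\re\bigl[(2+i\nu)(1-i\nu)^2\bigr]=2.
\]
Therefore the left side of (\ref{FDI}) equals
\[
\frac{c\,\omega^2}{1+\omega^2}\Bigl(\frac1{(1+\nu^2)^2}+\frac1k\Bigr)
+(1-c)\Bigl(\re G(i\omega)+\frac1k\Bigr).
\]
Choose $\omega_0>0$ so that $|G(i\omega)|\le1/(2k)$ for $|\omega|\le\omega_0$.
On that interval the expression is at least $(1-c)/(2k)$. Elsewhere it is at
least $c\,\omega_0^2/(k(1+\omega_0^2))-(1-c)$, because $|G(i\omega)|\le1$. This
is positive for $c$ close to one, so Theorem \ref{T3} applies. \hfill$\Box$

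\medskip
Finally, we show that the bound on second derivatives cannot simply be deleted
from Theorem \ref{T1}. Consider two modes with an unsaturated cross-Kerr
interaction:
\begin{equation}\label{cross}
H=12(1-a_2^*a_2)a_1^*a_1+\tfrac{3i}2(a_1^{*2}-a_1^2),\qquad
L_j=\sqrt2\,a_j,\quad j=1,2.
\end{equation}

\begin{proposition}\label{P3}
The mean field equation of (\ref{cross}) is globally exponentially stable, but
the quantum system is not mean square stable.
\end{proposition}

\noindent{\em Proof:}
In terms of the complex amplitudes $\alpha_j=a_j^\flat$, equation (\ref{mf})
gives $|\alpha_2(t)|^2=e^{-2t}|\alpha_2(0)|^2$. The variable
$\beta=e^t\alpha_1$ satisfies
\[
\dot\beta=-i\Omega\beta+3\bar\beta,\qquad\Omega=12(1-|\alpha_2|^2),
\]
and $\Omega$ is nondecreasing. Where $|\Omega|\ge6$, the function
$U=|\beta|^2+3\Omega^{-1}\im\beta^2$ satisfies
\[
\tfrac12|\beta|^2\le U\le\tfrac32|\beta|^2,\qquad
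|\dot U|=3\Bigl|\im\beta^2\,\frac{d\Omega^{-1}}{dt}\Bigr|
\le6\Bigl|\frac{d\Omega^{-1}}{dt}\Bigr|U.
\]
There are at most two such time intervals. On each, $\Omega^{-1}$ has total
variation at most $1/6$, so $|\beta|^2$ grows by a factor of at most $3e$. The
interval on which $|\Omega|<6$ has length at most $\frac12\ln3$. Since
$\frac d{dt}|\beta|^2\le6|\beta|^2$, it contributes a factor of at most $27$.
Hence $|\xi(t)|^2\le243e^2e^{-2t}|\xi(0)|^2$.

Now start the quantum system with the first mode in the vacuum and one photon
in the second mode. The Hamiltonian commutes with $a_2^*a_2$. So the block of
$\rho_t$ with $a_2^*a_2=1$ is $e^{-2t}$ times the state of a linear amplifier
with Hamiltonian $\frac{3i}2(a_1^{*2}-a_1^2)$ and coupling $\sqrt2\,a_1$. For
this amplifier, $\frac d{dt}\langle q_1^2\rangle=4\langle q_1^2\rangle+1$. It
follows that $\cE(t)\ge\frac12e^{2t}$. \hfill$\Box$

\section{Conclusions}\label{sec:conclusions}

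For Hamiltonian perturbations with bounded second derivatives, robust mean
square stability is determined exactly by the classical large amplitude limits
of the system. So are the attainable decay rate and overshoot, up to
arbitrarily small loss. This gives a valid matrix Popov criterion, a quantum
Zames--Falb criterion, and the exact robust stability region of a pumped cavity
containing a saturated Kerr medium. For an unsaturated medium, classical
exponential stability need not imply quantum stability.

The method has three limitations. The constant $c_3$ comes from a compactness
argument and is not explicit. The classical problem to which Theorem \ref{T1}
reduces the quantum one can itself be difficult, and Theorem \ref{T3} is only a
sufficient test for it. Lastly, the small gain classes of \cite{PUJ,POPA} do
not bound the mixed second derivatives, and our results cover only their
admissible subsets.

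\end{document}
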